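# Hodge numbers of varieties of sums of powers of ternary forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hodge numbers of the variety of presentations of a general ternary form of degree $d\ge 9$ as a sum of $k$ powers, whenever this variety has dimension at most $d$. Outside the middle degree, the cohomology obeys a recursion in $k$. It follows from the support theorem for Hilbert schemes of integral plane curves and from a weight estimate that extends over the reducible and non-reduced curves. The middle Hodge numbers are then given by a finite sum over trees.

**Contents.** 1. Introduction. 2. Notation. 3. The variety of sums of powers as a zero locus. 4. The $\chi_y$-genus. 5. A weight estimate for Hilbert schemes of plane curves. 6. End of the proofs.

## 1. Introduction

**1.1.** Our aim is to compute the Hodge numbers of the *varieties of sums of powers* of a general ternary form. Let $F$ be a general complex form of degree $d$ in three variables, and put $N=(d+1)(d+2)/2$. The variety $\mathrm{VSP}(F,k)$ is the closure, in the Hilbert scheme of the plane, of the sets $\{[l_1],\dots,[l_k]\}$ such that $F$ is a linear combination of the $l_i^d$. For $d\ge5$ it is non-empty exactly when
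$$n=3k-N$$
is non-negative [AH]. In the range considered here, its dimension is $n$.

In low degree, and for the smallest $k$, these varieties have been identified one at a time. One finds a point for $d=5$ (Hilbert, Richmond, Palatini), five points for $d=7$ (Dixon–Stuart) and sixteen points for $d=8$ (Ranestad–Schreyer); see [RS]. Mukai [Mu] found the Fano threefolds of genus $12$ for $d=4$ and the K3 surfaces of genus $20$ for $d=6$. In higher degree there are numerical counts, such as $320$ points for $d=10$ [HOOS], and birational results for large $k$ [MM]. To our knowledge, the Betti numbers have not been determined in any positive-dimensional case with $d\geq 9$ and $n\le d$.

**1.2.** We treat all $d\ge9$ and all $k$ with $0\le n\le d$. These are roughly the first $d/3$ values of $k$. For larger $k$, up to $d^2/4$, we obtain only the vanishing of the intermediate holomorphic forms. The other Hodge numbers for $n>d$ are not determined here.

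**1.3.** The form $F$ defines a hyperplane in the linear system of plane curves of degree $d$. We compare the relative Hilbert scheme of points of the universal curve with its restriction to this hyperplane. As in [KST], the relative Hilbert scheme can be studied through its projection to the Hilbert scheme of the plane, and this makes $\mathrm{VSP}(F,k)$ appear.

Over the integral curves, the other projection is governed by the support theorem of Migliorini–Shende [MS] and Maulik–Yun [MY], which descends from that of Ngô [Ngô]. It gives a bound on weights. Our main step is to extend this bound over all curves. We split off the components of small degree by an inclusion–exclusion modelled on Buchstab's identity in sieve theory.

The middle degree requires a computation of characteristic classes. Ellingsrud and Strømme [ES] made such computations on the Hilbert scheme, for subschemes that impose independent conditions in degree $d$. In our range some subschemes do not, and we work instead on one of the birational models of [ABCH].

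**1.4. The Hodge numbers.** — Define integers $\alpha_i$ by
$$\sum_{i\ge0}\alpha_iz^i=(1-z)^2(1-z^2)\prod_{m\ge1}(1-z^m)^{-3}=1+z+3z^2+6z^3+12z^4+21z^5+\cdots$$
and put $\alpha_i=0$ for $i\notin\mathbb Z$. Cohomology has rational coefficients.

**Theorem 1.4.1.** — *Let $d\ge9$ and $0\le n\le d$. Let $F$ be general, and write $V_k=\mathrm{VSP}(F,k)$.*

1. *The variety $V_k$ is smooth and projective of dimension $n$.*
2. *For every $i<n$ there is an isomorphism of Hodge structures*
$$H^i(V_k)\oplus H^{i-6}(V_{k-2})(-3)\simeq H^{i-2}(V_{k-1})(-1)\oplus H^{i-4}(V_{k-1})(-2)\oplus\mathbb Q(-i/2)^{\alpha_{i/2}}.$$
3. *The numbers $\chi(V_k,\Omega^p)$ are given by the finite sum of Theorem 4.1.1.*

*These assertions determine all the Hodge numbers of $V_k$, by induction on $k$.*

Indeed, assertion 2 and Poincaré duality give $h^{p,q}$ for $p+q\ne n$. Then $\chi(\Omega^p)$ gives $h^{p,n-p}$.

The stable even Betti numbers $\beta_i$ of the Hilbert schemes of the plane are given by
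$$\sum\beta_iz^i=(1-z)\prod_{m\geq1}(1-z^m)^{-3}=1+2z+6z^2+13z^3+\cdots.$$

**Corollary 1.4.2.** — *Under the same hypotheses, let $i<2n/3$. Then $H^i(V_k)$ is zero for odd $i$, and is $\mathbb Q(-i/2)^{\beta_{i/2}}$ for even $i$. If $3\nmid d$ and $n=3r>0$, then*
$$b_{2r}(V_k)=\beta_r+\nu_d-1,$$
*where $\nu_d$ is the number of points of $V_{N/3}$.*

For instance, the threefold $V_{N/3+1}$ has Picard number $\nu_d+1$. This agrees with Mukai's threefolds, although $d=4$ is outside our hypotheses: there $\nu_4=0$.

**Theorem 1.4.3.** — *Let $d\ge9$ and $N/3<k\le d^2/4$. For general $F$, a desingularization of $\mathrm{VSP}(F,k)$ is connected and has $h^{p,0}=0$ for $0<p<n$.*

**1.5. Plan of the paper.** — Section 2 fixes the notation. Section 3 realizes $V_k$ as a zero locus in a moduli space of quiver representations. Section 4 deduces its $\chi_y$-genus. Section 5 proves the weight estimate, Theorem 5.1.1, and does not use Sections 3 and 4. Section 6 completes the proofs of the statements above.

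## 2. Notation

**2.1.** We work over $\mathbb C$. Varieties need not be irreducible, and a set of negative dimension is empty. Put
$$S_m=H^0(\mathbb P^2,\mathcal O(m)),\qquad N_m=(m+1)(m+2)/2.$$
Thus $\dim S_m=N_m$ for $m\ge-2$. Let $P_m$ be the space of lines in $S_m$, and put $P=P_d$. We use the same letter for a curve and its equation. We have
$$\dim P_e+\dim P_{d-e}=N-1-e(d-e).\tag{2.1.1}$$

Let $\mathrm{Hilb}^k$ be the Hilbert scheme of $k$ points of $\mathbb P^2$. The subschemes of length $i\geq1$ supported at a given point form a variety of dimension $i-1$ [Br]. Hence *the subschemes of length $i$ supported on a given curve form a variety of dimension at most $i$.*

**2.2. Apolarity.** — We view $F$ as a linear form on $S_d$. Its kernel defines a hyperplane $P_F\subset P$. A finite subscheme $Z$ is *apolar* to $F$ if $F$ vanishes on $H^0(I_Z(d))$. For reduced $Z$, this means that $F$ is a combination of the corresponding $d$-th powers.

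From now on, $V_k\subset\mathrm{Hilb}^k$ denotes the set of apolar subschemes. Theorem 3.1.1 reconciles this with the notation of the introduction.

**2.3. Linear families.** — A *linear family* in $P_m$ over a variety $Y$ is a closed subset $X\subset Y\times P_m$ whose fibre at each $y$ is the projective space of a subspace $A_y\subset S_m$, possibly zero. When $m=d$, let $Y_F$ be the set of $y$ such that $F$ vanishes on $A_y$.

**Lemma 2.3.1.** — *If $\dim A_y\ge r$ for all $y$, then $\dim Y_F\le\dim Y-r$ for general $F$.*

**Proof.** — The pairs $(y,F)$ with $F|_{A_y}=0$ form a constructible set of dimension at most $\dim Y+N-r$. Project it to $S_d^*$. ∎

In particular, $V_k$ is empty for general $F$ when $3k<N$.

## 3. The variety of sums of powers as a zero locus

**3.1. The main statement.** — In this section and the next, $d\ge9$ and $0\le n\le d$.

**Theorem 3.1.1.** — *For general $F$, the set $V_k$ is a smooth closed subvariety of $\mathrm{Hilb}^k$ of pure dimension $n$, equal to $\mathrm{VSP}(F,k)$. Every $Z\in V_k$ satisfies $h^0(I_Z(d))=N-k$.*

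The proof is given in §3.7.

**3.2. Stability conditions.** — We recall the facts we need from [ABCH, §§5–8]; see also [MaS].

For $s\in\mathbb R$, let $\mathrm{Coh}^s$ be the tilted heart. It consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that:

- $\mathcal H^{-1}(E)$ is torsion-free, with Harder–Narasimhan slopes at most $s$;
- the torsion-free quotient of $\mathcal H^0(E)$ has Harder–Narasimhan slopes greater than $s$.

For $t>0$, this heart carries a Bridgeland stability condition with slope
$$\nu_{s,t}=\frac{\mathrm{ch}_2-s\,\mathrm{ch}_1+\frac12(s^2-t^2)\mathrm{ch}_0}{\mathrm{ch}_1-s\,\mathrm{ch}_0}.$$

Let $v=(1,0,-k)$ be the Chern character of $I_Z$. For $c>\sqrt{2k}$, let $C_c$ be the semicircle $(s+c)^2+t^2=c^2-2k$, $t>0$. Its endpoints $-a<-b$ satisfy $a+b=2c$ and $ab=2k$. Along $C_c$ we have
$$\nu_{s,t}(E)-\nu_{s,t}(v)=\frac{\theta_c(E)}{\mathrm{ch}_1(E)-s\,\mathrm{ch}_0(E)},\qquad\theta_c=\mathrm{ch}_2+c\,\mathrm{ch}_1+k\,\mathrm{ch}_0.$$

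The three facts are the following.

1. Stability and semistability of an object of class $v$ are constant along $C_c$. If the object is strictly semistable, an exact sequence with terms of equal slope that destabilizes it remains exact in $\mathrm{Coh}^s$ along $C_c$.
2. Every $I_Z$ is stable on $C_c$ for large $c$. If it is not stable on $C_c$, it is strictly semistable on some $C_{c'}$ with $c'\ge c$.
3. Suppose that $C_c$ meets the disc $(s+d+2)^2+t^2<1$, and that $v$ is the class of a complex
$$U_2\otimes\mathcal O(-d-3)\longrightarrow U_1\otimes\mathcal O(-d-2)\longrightarrow U_0\otimes\mathcal O(-d-1)\tag{3.2.1}$$
in degrees $-2,-1,0$. Then the stable objects of class $v$ are the complexes of this shape on whose proper non-zero subcomplexes (of the same shape) $\theta_c$ is negative. Their moduli space is King's moduli space [Ki] of the corresponding quiver with relations.

**3.3. The choice of a chamber.** — At $a=d+3$, the relation $3k=N+n$ gives
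$$3c=2d+\frac92+\frac{n+1}{d+3}.$$
We fix $a\in(d+2,d+3)$ close enough to $d+3$ that
$$3c>2d+9/2,\tag{3.3.1}$$
and such that $c$ is irrational. Since $4k\le4(N+d)/3<(d+2)^2$, we have
$$a>2b.\tag{3.3.2}$$
From now on, "stable" means stable along $C_c$.

The complexes (3.2.1) of class $v$ are those for which $m_i=\dim U_i$ satisfies
$$m_0=N_{d+1}-k,\qquad m_2=N-k,\qquad m_1=m_0+m_2-1.$$
Their differentials define a representation of the quiver with three arrows $2\to1$ and three arrows $1\to0$. Let $R$ be the moduli space of $\theta_c$-stable representations of this quiver, without relations.

As $c$ is irrational, $\theta_c$ vanishes only on the multiples of $v$. Thus semistability implies stability, and $\theta_c$ may be replaced by a nearby rational weight. By [Ki], $R$ is smooth and projective and carries universal bundles $U_i$. Since $m_0-m_1+m_2=1$, we can normalize them so that
$$\det U_0\otimes(\det U_1)^{-1}\otimes\det U_2\simeq\mathcal O_R.\tag{3.3.3}$$

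The moduli space $M\subset R$ of stable objects is the zero scheme of the composite of the two differentials. This composite is a section of $\mathcal Hom(U_2,U_0)^{\oplus6}$. The identity $N_d+N_{d+1}=(d+2)^2$ gives
$$\dim R-6m_0m_2=2k.\tag{3.3.4}$$

**3.4. Stable objects and unstable ideals.** — The degree of a torsion sheaf means its $\mathrm{ch}_1$. We write $|W|$ for the length of a finite scheme $W$.

**Lemma 3.4.1.** — *Every $E\in M$ is a sheaf without zero-dimensional subsheaves. Its torsion $T$ has degree $e\le b$, and $E/T\simeq I_W(-e)$ for a finite scheme $W$. Every subsheaf $T'\subset T$ satisfies $\mathrm{ch}_2(T')\le-c\deg T'$.*

**Proof.** — The object $E$ belongs to $\mathrm{Coh}^s$ for all $s\in(-a,-b)$. Let $r$ be the rank of $\mathcal H^{-1}(E)$, and let $e$ be the degree of the torsion of $\mathcal H^0(E)$. Then
$$0=\mathrm{ch}_1(E)\ge e-b(r+1)+ar.$$
By (3.3.2), $r=0$ and $e\le b$. So $E$ is a sheaf of rank one. Its torsion subsheaves are subobjects in $\mathrm{Coh}^s$, and stability gives the other assertions. ∎

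**Lemma 3.4.2.** — *Suppose that $I_Z$ is not stable. Then there are a curve $h$ of degree $e$, with $1\le e\le b$, and a finite scheme $W$ such that*
$$hI_W(-e)\subset I_Z,\qquad|W|\le k+e^2/2-ce.$$

**Proof.** — Take a destabilizing sequence $0\to A\to I_Z\to B\to0$ along $C_{c'}$, where $c'\ge c$. The endpoints of $C_{c'}$ satisfy $a'\ge a$ and $b'\le b$. The object $A$ is a sheaf, and there is an exact sequence
$$0\to\mathcal H^{-1}(B)\to A\to I_Z\to\mathcal H^0(B)\to0.$$
The middle map is non-zero, so $\mathcal H^0(B)$ is torsion, say of degree $e$. If $\mathcal H^{-1}(B)$ has rank $r$, then
$$-b'(r+1)\le\mathrm{ch}_1(A)\le-a'r-e.$$
Hence $r=0$, $e\le b$ and $A=I_W(-e)$. The equality $\theta_{c'}(A)=0$ reads $|W|=k+e^2/2-c'e$. Finally $e\neq0$, since otherwise $A=I_Z$. ∎

**3.5. The section attached to $F$.** — By Lemma 3.4.1, the universal complex on $M\times\mathbb P^2$ resolves a sheaf $\mathcal E$ that is flat over $M$. Its fibres have projective dimension at most one. So the kernel $\mathcal K$ of $U_0\boxtimes\mathcal O(-d-1)\to\mathcal E$ is locally free of rank $m_0-1$.

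Exterior product with $\det\mathcal K$ defines a map $\mathcal E\to\det\mathcal E$, and $\det\mathcal E$ is trivial by (3.3.3). On a fibre $E$, this map is the composite
$$E\to I_W(-e)\xrightarrow{\,h\,}\mathcal O.$$
Here $h$ is the support of $T$, counted with multiplicities. One sees this from elementary divisors at the generic point of each curve.

The resolution (3.2.1) gives $R\Gamma(E(d))=U_2$, in degree zero. We therefore obtain a map
$$U_2\longrightarrow S_d\otimes\mathcal O_M.\tag{3.5.1}$$
Its composite with $F$ is a section $s_F$ of $U_2^*$ on $M$.

**Lemma 3.5.1.** — *Suppose that $E\in M$ has torsion of degree $e\geq1$. There are curves $h_1,h_2$ of degrees $e_1,e_2\geq0$, with $e_1+e_2=e$, such that*
$$|W|\le k+e^2/2-ce_1+e_2^2/2-(d+3)e_2\tag{3.5.2}$$
*and the image of $H^0(E(d))\to S_d$ contains*
$$h_1h_2^2\,H^0\big(I_W(d-e_1-2e_2)\big).\tag{3.5.3}$$

**Proof.** — Suppose that $H^1(T(d))\ne0$. Serre duality on the curve $h$ gives a non-zero map $T\to\omega_h(-d)$. Its image $J$ is pure, so the annihilator of $J$ defines a curve $h'$, say of degree $e'$.

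The sheaf $J$ lies in $\omega_{h'}(-d)=\mathcal O_{h'}(e'-d-3)$. Being faithful, it agrees with this line bundle at the generic points. Therefore
$$\deg J=e',\qquad \mathrm{ch}_2(J)\le e'^2/2-(d+3)e'.$$

Repeat the argument with the kernel of $T\to J$. After finitely many steps we reach a subsheaf $T_1\subset T$ with $H^1(T_1(d))=0$. Let $h_2$ be the product of the curves $h'$ encountered, let $e_2$ be its degree, and put $h_1=h/h_2$. The quotient $T_2=T/T_1$ has degree $e_2$, is killed by $h_2$, and satisfies
$$\mathrm{ch}_2(T_2)\le e_2^2/2-(d+3)e_2.$$
Since $|W|=k+e^2/2+\mathrm{ch}_2(T)$, Lemma 3.4.1 applied to $T_1$ gives (3.5.2).

Multiplication by $h_2$ on $E/T_1$ factors through a map $I_W(-e-e_2)\to E/T_1$. The composite of this map with $E/T_1\to\mathcal O$ is multiplication by $h_1h_2^2$. Finally, $H^0(E(d))\to H^0((E/T_1)(d))$ is surjective. ∎

**3.6. A dimension count.** —

**Lemma 3.6.1.** — *A general $F$ vanishes on no subspace (3.5.3) for which $1\le e=e_1+e_2\le b$ and (3.5.2) holds.*

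**Proof.** — There are finitely many possibilities for $(e_1,e_2,|W|)$. Fix one. By (3.3.2), $d-e_1-2e_2\ge-2$.

The subspaces in question have dimension at least $N_{d-e_1-2e_2}-|W|$. They are parametrized by $P_{e_1}\times P_{e_2}\times\mathrm{Hilb}^{|W|}$. By Lemma 2.3.1, it suffices to show that
$$Q=3|W|+(N_{e_1}-1)+(N_{e_2}-1)-N_{d-e_1-2e_2}$$
is negative.

Use (3.5.2) and the identity $N_{d-x}=N-(d+\frac32)x+\frac12x^2$. They give
$$Q\le n-(3c-d-3)e_1-\left(d+\tfrac92\right)e_2+\tfrac32e_1^2+e_1e_2+\tfrac32e_2^2.$$
By (3.3.1),
$$Q<n-\left(d+\tfrac32\right)e+\tfrac32e^2=n-d-(e-1)\left(d-\tfrac32e\right).$$
Now $e\le b<(d+3)/2$ and $d\ge9$, so $\frac32e\le d$. Since $n\le d$, we get $Q<0$. ∎

**3.7. Proof of Theorem 3.1.1.** — Let $M^\circ\subset M$ be the open subscheme of torsion-free sheaves. It is also the open subscheme of $\mathrm{Hilb}^k$ where $I_Z$ is stable.

By Lemmas 3.5.1 and 3.6.1, the zeros of $s_F$ lie in $M^\circ$. By Lemma 3.4.2 and Lemma 3.6.1 with $e_2=0$, the set $V_k$ also lies in $M^\circ$. On $M^\circ$, the map (3.5.1) is the inclusion of the subbundle with fibres $H^0(I_Z(d))$, which has rank $N-k$.

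Thus $V_k$ is the zero locus of $s_F$ on the projective scheme $M$, and is therefore closed in $\mathrm{Hilb}^k$. The sections $s_F$ generate $U_2^*$ on the smooth variety $M^\circ$. By Bertini's theorem, the zero scheme of a general one is smooth of pure dimension $2k-(N-k)=n$.

The non-reduced subschemes form a divisor in $\mathrm{Hilb}^k$. By Lemma 2.3.1, this divisor meets $V_k$ in dimension less than $n$. Hence $V_k=\mathrm{VSP}(F,k)$. ∎

## 4. The $\chi_y$-genus

**4.1. Statement of the formula.** — Let $\Gamma$ be the quiver with vertex set $I_0\sqcup I_1\sqcup I_2$, where $|I_i|=m_i$. For $i=1,2$, it has three arrows from each vertex of $I_i$ to each vertex of $I_{i-1}$. Give each vertex of $I_i$ the weight
$$\theta_c\big(\mathcal O(-d-1-i)[i]\big)=\tfrac12(-1)^i(d+1+i-a)(d+1+i-b).$$
Call a spanning tree $\tau$ of $\Gamma$ *stable* if every non-empty proper set of vertices that no arrow of $\tau$ leaves has negative total weight.

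Attach a variable $\varepsilon_\lambda$ to each arrow $\lambda:u\to u'$, and put $\lambda(x)=x_{u'}-x_u+\varepsilon_\lambda$. For a spanning tree $\tau$, let $x^\tau$ be the unique solution of
$$\lambda(x)=0\quad(\lambda\in\tau),\qquad\sum_{i}(-1)^i\sum_{u\in I_i}x_u=0.$$
Finally, put
$$\varphi(x)=\frac{1-e^{-x}}{1+ye^{-x}},$$
$$\Psi(x)=\prod_{i}\ \prod_{\substack{u,u'\in I_i\\u\ne u'}}\varphi(x_u-x_{u'})\ \prod_{u\in I_0,\ u'\in I_2}\varphi(x_u-x_{u'})^6\ \prod_{u\in I_2}\varphi(-x_u).$$

**Theorem 4.1.1.** — *For general $F$,*
$$\sum_p\chi(V_k,\Omega^p)\,y^p=\frac1{m_0!\,m_1!\,m_2!}\left[\ \sum_{\tau\ \mathrm{stable}}\frac{\Psi(x^\tau)}{\prod_{\lambda\notin\tau}\varphi(\lambda(x^\tau))}\ \right]_{\varepsilon=0}.$$
*The sum in brackets is regular at $\varepsilon=0$.*

**4.2. Proof of Theorem 4.1.1.** — Put $\mathcal G=\mathcal Hom(U_2,U_0)^{\oplus6}\oplus U_2^*$. By (3.3.4), $M$ is smooth of the expected dimension near $V_k$. Apply successively the localized top Chern classes [Fu, §14.1] of the section defining $M$ and of $s_F$. By §3.7, this shows that the class of $V_k$ in $R$ is $c_{\mathrm{top}}(\mathcal G)$.

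In $K$-theory, the tangent bundle of $V_k$ is the restriction of $T_R-\mathcal G$, where
$$T_R=3\,\mathcal Hom(U_2,U_1)+3\,\mathcal Hom(U_1,U_0)-\sum_i\mathcal End(U_i)+\mathcal O.$$
Let $\mathsf T$ be the multiplicative class defined by $x/\varphi(x)$, whose value at $x=0$ is $1+y$. By Hirzebruch–Riemann–Roch, the left side of the theorem equals
$$\int_R\mathsf T(T_R-\mathcal G)\,c_{\mathrm{top}}(\mathcal G).$$

Let $R'$ be the quotient of the same space of representations by a maximal torus, with the same stability parameter. It is the moduli space of stable representations of $\Gamma$ of dimension one at each vertex. It is smooth and projective, again because $c$ is irrational.

Martin's formula [Mar], [Mad] states that the integral over $R$ of a symmetric expression in the Chern roots $x_u$ of the $U_i$ equals the integral over $R'$ of the same expression multiplied by
$$\frac1{m_0!\,m_1!\,m_2!}\prod_i\prod_{u\ne u'\in I_i}(x_u-x_{u'}).$$
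Our integral thus becomes
$$\frac{(1+y)^{1-m_0-m_1-m_2}}{m_0!\,m_1!\,m_2!}\int_{R'}\Psi(x)\prod_\lambda\frac{\lambda(x)}{\varphi(\lambda(x))}\bigg|_{\varepsilon=0}.$$

Now localize with respect to the torus that scales the arrows of $\Gamma$, with equivariant parameters $\varepsilon_\lambda$. The fixed points of $R'$ are the stable spanning trees. At $\tau$, the classes $x_u$ restrict to $x_u^\tau$, and the tangent weights are the $\lambda(x^\tau)$ for $\lambda\notin\tau$. Each of the $m_0+m_1+m_2-1$ arrows of $\tau$ contributes a factor $1+y$. This gives the formula. The sum is an equivariant integral over a projective variety, so it is a power series in $\varepsilon$. ∎

## 5. A weight estimate for Hilbert schemes of plane curves

**5.1. The main statement.** — We work in the Grothendieck ring of polarizable rational Hodge structures, which is graded by weight. A variety $X$ has a class $[X]=\sum(-1)^i[H^i_c(X)]$. Put $\mathbb L=[\mathbb A^1]$. For a variety $X$ over $P$, put
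$$\Delta(X)=[X]-\mathbb L\,[X\times_PP_F].$$
More generally, for a complex $K$ of mixed Hodge modules [Sa] on $P$, put
$$\Delta(K)=[R\Gamma(P,K)]-\mathbb L\,[R\Gamma(P_F,K)].$$
Both are additive, and $\Delta(X)=\Delta(Rf_!\mathbb Q)$ for $f:X\to P$.

Let $\mathcal C^{[k]}\subset P\times\mathrm{Hilb}^k$ be the set of pairs $(f,Z)$ with $Z\subset f$. Put
$$D_k=\Delta(\mathcal C^{[k]})-(1+\mathbb L)\Delta(\mathcal C^{[k-1]})+\mathbb L\,\Delta(\mathcal C^{[k-2]}).$$
Fix $k$. Call a class *negligible* if it is the sum of a class of weights at most $N+k$ and an integral combination of classes of varieties of dimension at most $2k-d/2$.

**Theorem 5.1.1.** — *Let $d\ge9$ and $k\le\kappa$, where $\kappa=\frac12d\,(d-\lfloor d/2\rfloor)$. For general $F$, the class $D_k$ is negligible.*

The rest of the section proves this theorem. Only finitely many genericity conditions on $F$ will be imposed.

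**5.2. Two bounds for $\Delta$.** — Recall that $K\in{}^pD^{\le m}$ means that $\dim\operatorname{supp}\mathcal H^i(K)\le m-i$ for all $i$.

**Lemma 5.2.1.** — *Let $K\in{}^pD^{\le m}(P)$ have weights at most $0$. For general $F$, the class $\Delta(K)$ has weights at most $m+1$.*

**Proof.** — A general hyperplane is transverse to a Whitney stratification adapted to $K$. We therefore have a Gysin triangle
$$R\Gamma(P_F,K)(-1)[-2]\to R\Gamma(P,K)\to R\Gamma(P\setminus P_F,K)\to.$$
So $\Delta(K)$ is the class of the third term. As $P$ and $P_F$ are proper, the triangle shows that $H^i(P\setminus P_F,K)$ has weights at most $i+1$. By Artin's vanishing theorem, this group is zero for $i>m$. ∎

**Lemma 5.2.2.** — *Let $X$ be a linear family in $P$ over $Y$, and let $Y^{(r)}$ be the locus where $\dim A_y=r$. Then*
$$\Delta(X)=[Y]-\sum_r\mathbb L^r\,[Y^{(r)}_F].$$
*For general $F$, this is a combination of classes of varieties of dimension at most $\dim Y$.*

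**Proof.** — Stratify $Y^{(r)}$ so that $X$ and its hyperplane section become projective bundles. A point outside $Y_F$ contributes $[\mathbb P^{r-1}]-\mathbb L[\mathbb P^{r-2}]=1$. A point of $Y_F$ contributes $(1-\mathbb L)[\mathbb P^{r-1}]=1-\mathbb L^r$. The last assertion follows from Lemma 2.3.1. ∎

**5.3. Integral curves.** — Let $P_m^\circ\subset P_m$ be the open set of integral curves. Let $\pi^{[i]}$ be the projection to $P_m^\circ$ of the relative Hilbert scheme of $i$ points.

The source of $\pi^{[i]}$ is smooth. For large $i$, it is smooth over the relative compactified Jacobian [AK]. The latter is open in a moduli space of stable one-dimensional sheaves on $\mathbb P^2$, which is smooth [LP]. The case of smaller $i$ follows by adding distinct smooth points of the curve to a given subscheme. Étale locally, this multiplies the total space by an affine space.

The support theorem [MS, Theorem 1] (see also [MY]) concerns families of integral locally planar curves whose relative Hilbert scheme is smooth. It states that $R\pi^{[i]}_*\mathbb Q$ is the sum of the shifted intermediate extensions of its cohomology local systems on the locus of smooth curves.

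Let $\mathcal I_i$ be the intermediate extension to $P_m^\circ$ of $\bigwedge^iH^1$ of the smooth curves, placed generically in degree $i$. It is pure of weight $0$ and sits in perverse degree $\dim P_m+i$. Macdonald's formula for symmetric products of smooth curves, together with the support theorem, gives
$$[R\pi^{[i]}_*\mathbb Q]-(1+\mathbb L)[R\pi^{[i-1]}_*\mathbb Q]+\mathbb L[R\pi^{[i-2]}_*\mathbb Q]=[\mathcal I_i].\tag{5.3.1}$$

**5.4. Families with a marked factor.** — Let $0\le e<d/2$ and $j\ge0$. A *datum of type $(e,j)$* consists of:

- a morphism $Y\to P_e$, written $y\mapsto h_y$, with fibres of dimension at most $j$;
- a linear family $X$ in $P_{d-e}$ over $Y$.

For a constructible subset $B\subset X$, let $B^{[i]}$ be the set of triples $(y,g,Z)$ with $(y,g)\in B$ and $Z\subset g$ of length $i$. It is empty for $i<0$. We map it to $P$ by $(y,g,Z)\mapsto h_yg$, and put
$$D(B)=\Delta(B^{[k-j]})-(1+\mathbb L)\Delta(B^{[k-j-1]})+\mathbb L\,\Delta(B^{[k-j-2]}).$$
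For the datum of type $(0,0)$ with $Y$ a point and $X=P$, we have $D(X)=D_k$.

Let $X^\circ\subset X$ be the locus where $g$ is integral. Let $X^\flat\subset X$ be the locus where all irreducible components of $g$ have degree at most $d/2$.

**Lemma 5.4.1.** — *For a datum of type $(e,j)$ and general $F$:*

1. *$D(X^\circ)$ is negligible if $j\le e(d-e)$;*
2. *$D(X)$ is negligible if $e\ge1$ and $j>e(d-e)$;*
3. *$D(X^\flat)$ is negligible.*

**Proof.** — For assertion 1, consider the projection $p:X^\circ\to P_e\times P^\circ_{d-e}$ and the multiplication map $\mu:P_e\times P^\circ_{d-e}\to P$. By (5.3.1), $D(X^\circ)=\Delta(K)$ with
$$K=R\mu_!\big(\mathrm{pr}_2^*\mathcal I_{k-j}\otimes Rp_!\mathbb Q\big).$$
This complex has weights at most $0$. The fibres of $p$ have dimension at most $j$, so $Rp_!\mathbb Q$ has no cohomology sheaves above degree $2j$. The map $\mu$ is injective. By (2.1.1), it follows that $K\in{}^pD^{\le m}$ for
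$$m=N-1-e(d-e)+(k-j)+2j\le N-1+k.$$
Lemma 5.2.1 applies.

For assertion 2, observe that $X^{[i]}$ is a linear family in $P$ over $Y\times\mathrm{Hilb}^i$. Also $\dim Y\le N_e-1+j$. By Lemma 5.2.2, $D(X)$ is a combination of classes of varieties of dimension at most $2k-(j-N_e+1)$. Since $j\geq e(d-e)+1$, we have
$$2(j-N_e+1)\ge e(2d-3-3e)+2.$$
The right side is concave in $e$. It equals $2d-4$ at $e=1$ and $(d-1)(d-3)/4+2$ at $e=(d-1)/2$. Both values are at least $d$.

For assertion 3, consider the curves of degree $d$ whose components, repeated according to multiplicity, have given degrees $d_s\le d/2$. They form a subset of $P$ of codimension at least
$$\sum_{s<s'}d_sd_{s'}=\tfrac12\Big(d^2-\sum_sd_s^2\Big)\ge\kappa.$$
The class $D(X^\flat)$ is a signed sum of terms $\Delta(B')$, where $B'$ maps to the union of these subsets. Here we realize each factor $\mathbb L$ as a product with $\mathbb A^1$. By §2.1, the fibres of $B'\to P$ have dimension at most $j+(k-j)=k$. The corresponding complexes therefore have weights at most $0$ and lie in ${}^pD^{\le N-1-\kappa+2k}$. Since $k\le\kappa$, Lemma 5.2.1 applies again. ∎

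**5.5. Splitting off the small components.** — The first two bounds of Lemma 5.4.1 cover complementary values of $j$, but one concerns $X^\circ$ and the other $X$. The next lemma lets us pass from one to the other.

**Lemma 5.5.1.** — *Let $X$ be a datum of type $(e,j)$. Then*
$$D(X)-D(X^\circ)-D(X^\flat)$$
*is a finite sum of terms $\pm D(X'^\circ)$, where each $X'$ is a datum of some type $(e',j')$ with $e<e'<d/2$. These data do not depend on $F$.*

**Proof.** — Outside $X^\circ\cup X^\flat$, there is a unique factorization $g=g'h'$ with $g'$ integral of degree greater than $d/2$. Write $\deg g'=d-e'$. Then $e<e'<d/2$. We treat each value of $e'$ separately.

For a curve $g$, let $\zeta_g(q)$ be the generating series of the classes of its Hilbert schemes of points. Let $\zeta_{g,h'}(q)$ be the analogous series for the subschemes supported on $h'$. We take these classes relatively over the parameter space of $(y,h',g')$.

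The curves $g'h'$ and $g'$ coincide outside $h'$. Separating a subscheme into its parts on and off $h'$ gives
$$\zeta_{g'h'}(q)=\zeta_{g'}(q)\cdot\frac{\zeta_{g'h',h'}(q)}{\zeta_{g',h'}(q)}.\tag{5.5.1}$$
Expand the inverse of the denominator as a geometric series. The coefficient of $q^i$ in the fraction becomes a finite sum, with signs $(-1)^r$, of classes of spaces of tuples $(Z_0,\dots,Z_r)$. The $Z_s$ are supported on $h'$ and have prescribed lengths with sum $i$. They satisfy $Z_0\subset g'h'$, and $\emptyset\neq Z_s\subset g'$ for $s\ge1$.

For each such choice of lengths, let $Y'$ be the variety of tuples $(y,h',Z_0,\dots,Z_r)$, subject only to the condition that the $Z_s$ be supported on $h'$. Map $Y'$ to $P_{e'}$ by $h_yh'$. A curve has finitely many factorizations, so by §2.1 the fibres have dimension at most $j'=j+i$.

Define $X'\subset Y'\times P_{d-e'}$ by the conditions
$$(y,g'h')\in X,\qquad Z_0\subset g'h',\qquad Z_s\subset g'\quad(s\ge1).$$
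They are closed conditions, linear in $g'$. Thus $X'$ is a datum of type $(e',j')$.

Now multiply (5.5.1) by $(1-q)(1-\mathbb Lq)$ and take the coefficient of $q^{k-j}$. Push forward to $P$ and apply $\Delta$. The left side gives the contribution to $D(X)$ of the stratum under consideration. Since $k-j-i=k-j'$, the right side gives the sum of the $(-1)^rD(X'^\circ)$. ∎

**5.6. Proof of Theorem 5.1.1.** — We show by descending induction on $e\ge1$ that $D(X^\circ)$ is negligible for every datum of type $(e,j)$. By the induction hypothesis, Lemma 5.5.1 and assertion 3 of Lemma 5.4.1, the difference $D(X)-D(X^\circ)$ is negligible. By assertions 1 and 2, at least one of its two terms is negligible. Hence both are.

Finally, take the datum $X=P$ of type $(0,0)$. The difference $D(X)-D(X^\circ)$ is negligible for the same reason, and $D(X^\circ)$ is negligible by assertion 1. So $D_k=D(X)$ is negligible. ∎

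## 6. End of the proofs

**6.1. The contribution of the plane.** — Put
$$G_k=[\mathrm{Hilb}^k]-(1+\mathbb L)[\mathrm{Hilb}^{k-1}]+\mathbb L[\mathrm{Hilb}^{k-2}].$$

**Lemma 6.1.1.** — *The class $G_k$ is a polynomial in $\mathbb L$ of degree $2k$. For $2i\le k$, its coefficient of $\mathbb L^{2k-i}$ is $\alpha_i$.*

**Proof.** — The formula of Ellingsrud–Strømme and Göttsche [Gö] is
$$\sum_k[\mathrm{Hilb}^k]q^k=\prod_{m\ge1}\frac1{(1-\mathbb L^{m-1}q^m)(1-\mathbb L^mq^m)(1-\mathbb L^{m+1}q^m)}.$$
With $z=\mathbb L^{-1}$, it gives
$$\sum_k\mathbb L^{-2k}G_k\,q^k=\frac1{1-q}\prod_{m\ge2}\frac1{(1-z^{m-1}q^m)(1-z^mq^m)(1-z^{m+1}q^m)}.$$
Every monomial $z^iq^l$ in the infinite product has $l\le2i$. For $2i\le k$, the required coefficient is therefore that of $z^i$ in this product at $q=1$. This is $\alpha_i$. ∎

**6.2. Proof of Theorem 1.4.1.** — Assertions 1 and 3 are Theorems 3.1.1 and 4.1.1. We prove assertion 2.

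The hypothesis $n\le d$ gives $k\le(d^2+5d+2)/6$. This is at most $d^2/4$ for $d\ge11$. For $d=9$ it gives $k\le21$, and for $d=10$ it gives $k\le25$. In all cases $k\le\kappa$, so Theorem 5.1.1 applies. Since $4k-d\le4k-n=N+k$, the class $D_k$ has weights at most $N+k$.

By Lemma 5.2.2 and Theorem 3.1.1,
$$\Delta(\mathcal C^{[l]})=[\mathrm{Hilb}^l]-\mathbb L^{N-l}[V_l]\qquad(l\le k).$$
This also holds when $3l<N$, because $V_l$ is then empty. Hence $D_k=G_k-\mathbb L^{N-k}w_k$, where
$$w_k=[V_k]-(\mathbb L+\mathbb L^2)[V_{k-1}]+\mathbb L^3[V_{k-2}].$$
We have $N+k-2(N-k)=n$. So $w_k$ agrees with $\mathbb L^{k-N}G_k$ in weights greater than $n$. As $n\le d\le k$, Lemma 6.1.1 identifies this part of $w_k$ with $\sum_{2i<n}\alpha_i\mathbb L^{n-i}$.

The varieties $V_k$, $V_{k-1}$, $V_{k-2}$ are smooth and projective of pure dimensions $n$, $n-3$, $n-6$, or empty. Poincaré duality gives $w_k=\mathbb L^nw_k^\vee$. Consequently
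$$w_k\ \text{ agrees with }\ \sum_i\alpha_i\mathbb L^i\ \text{ in weights less than } n.\tag{6.2.1}$$
The component of weight $i$ of (6.2.1) is the equality of the classes of the two sides of assertion 2. Polarizable Hodge structures form a semisimple category, so the two sides are isomorphic. ∎

**6.3. Proof of Corollary 1.4.2.** — Inverting the definition of $w_k$ gives
$$[V_k]=\sum_{j\ge0}\mathbb L^j(1+\mathbb L+\dots+\mathbb L^j)\,w_{k-j}.$$
If every $w_{k-j}$ is replaced by $\sum\alpha_i\mathbb L^i$, the sum becomes
$$\frac{\sum\alpha_i\mathbb L^i}{(1-\mathbb L)(1-\mathbb L^2)}=\sum\beta_i\mathbb L^i.$$
By (6.2.1), the replacement changes the $j$-th term only in weights at least $\max(n-j,2j)$. This number is at least $2n/3$, with equality only when $3j=n$. In that case $w_{k-j}=\nu_d$, whereas $\alpha_0=1$. Both assertions follow. ∎

**6.4. Proof of Theorem 1.4.3.** — Let $Y\subset\mathrm{Hilb}^k$ be the dense open set where $h^0(I_Z(d))=N-k$. For general $F$, the variety $Y_F$ is smooth of pure dimension $n$.

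It is birational to $\mathrm{VSP}(F,k)$. Indeed, the pairs $(Z,\xi)$ with $\xi\in H^0(\mathcal O_Z(d))^*$ form an irreducible variety of dimension $3k$, which maps to $S_d^*$. In a general fibre, the pairs with $Z$ reduced and $Z\in Y$ are dense.

Let $\widetilde V$ be a smooth projective model of $Y_F$. For $j>0$, we compute the coefficient of Hodge type $(2k,N-k+j)$ in $D_k$. Varieties of dimension less than $2k$ do not contribute to it, and its weight exceeds $N+k$. It is therefore zero, by Theorem 5.1.1.

On the other hand, Lemma 5.2.2 shows that
$$D_k\equiv\mathbb L^{2k}-\mathbb L^{N-k}[\widetilde V]$$
modulo classes of varieties of dimension less than $2k$. So $h^{n,n}(\widetilde V)=1$, and $h^{n,j}(\widetilde V)=0$ for $0<j<n$. Serre duality and Hodge symmetry give the theorem. ∎

## References

[ABCH] D. Arcara, A. Bertram, I. Coskun, J. Huizenga, The minimal model program for the Hilbert scheme of points on $\mathbb P^2$ and Bridgeland stability, *Adv. Math.* 235 (2013).

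[AH] J. Alexander, A. Hirschowitz, Polynomial interpolation in several variables, *J. Algebraic Geom.* 4 (1995).

[AK] A. Altman, S. Kleiman, Compactifying the Picard scheme, *Adv. Math.* 35 (1980).

[Br] J. Briançon, Description de $\mathrm{Hilb}^n\,\mathbb C\{x,y\}$, *Invent. Math.* 41 (1977).

[ES] G. Ellingsrud, S. A. Strømme, Bott's formula and enumerative geometry, *J. Amer. Math. Soc.* 9 (1996).

[Fu] W. Fulton, *Intersection Theory*, second edition, Springer, 1998.

[Gö] L. Göttsche, The Betti numbers of the Hilbert scheme of points on a smooth projective surface, *Math. Ann.* 286 (1990).

[HOOS] J. Hauenstein, L. Oeding, G. Ottaviani, A. Sommese, Homotopy techniques for tensor decomposition and perfect identifiability, *J. reine angew. Math.* 753 (2019).

[Ki] A. King, Moduli of representations of finite-dimensional algebras, *Quart. J. Math.* 45 (1994).

[KST] M. Kool, V. Shende, R. Thomas, A short proof of the Göttsche conjecture, *Geom. Topol.* 15 (2011).

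[LP] J. Le Potier, Faisceaux semi-stables de dimension 1 sur le plan projectif, *Rev. Roumaine Math. Pures Appl.* 38 (1993).

[Mad] Z. Maddock, A ratio of integration between quotients in geometric invariant theory, *Transform. Groups* 19 (2014).

[Mar] S. Martin, Symplectic quotients by a nonabelian group and by its maximal torus, arXiv:math/0001002.

[MaS] E. Macrì, B. Schmidt, Lectures on Bridgeland stability, in *Moduli of Curves*, Springer, 2017.

[MM] A. Massarenti, M. Mella, Birational aspects of the geometry of varieties of sums of powers, *Adv. Math.* 243 (2013).

[MS] L. Migliorini, V. Shende, A support theorem for Hilbert schemes of planar curves, *J. Eur. Math. Soc.* 15 (2013).

[Mu] S. Mukai, Fano 3-folds, and Polarized K3 surfaces of genus 18 and 20, in *Complex Projective Geometry*, London Math. Soc. Lecture Note Ser. 179, 1992.

[MY] D. Maulik, Z. Yun, Macdonald formula for curves with planar singularities, *J. reine angew. Math.* 694 (2014).

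[Ngô] B. C. Ngô, Le lemme fondamental pour les algèbres de Lie, *Publ. Math. IHÉS* 111 (2010).

[RS] K. Ranestad, F.-O. Schreyer, Varieties of sums of powers, *J. reine angew. Math.* 525 (2000).

[Sa] M. Saito, Mixed Hodge modules, *Publ. RIMS* 26 (1990).
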